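\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The time-bandwidth product of multi-soliton pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $N$-soliton solution of the focusing nonlinear Schr\"odinger equation can carry information in
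its eigenvalues and in the phases of its norming constants. The rate of such signalling is governed
by the smallest product of duration and bandwidth that a family of these pulses can have, a quantity
previously studied by numerical optimization and by approximation. We determine it for solitons of
comparable amplitude that are phase modulated and switched on and off. In the limit of large $N$
followed by the limit of small energy leakage, the minimum for typical phases is $2N$. Solitons can
therefore be sent at half the Nyquist rate and no faster. The lower bound comes from an exclusion
principle for the eigenvalues of a pulse with random phases. We also prove, with no assumption on
the band, that the product of root-mean-square duration and bandwidth grows at least linearly in $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multi-soliton pulses}
Multi-soliton pulses are the reflectionless solutions of the focusing nonlinear Schr\"odinger equation
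\begin{equation}
\ii q_x+q_{tt}+2|q|^2q=0,
\label{nls}
\end{equation}
in which $x$ is distance along an optical fiber and $t$ is retarded time. Their eigenvalues are
conserved and their norming constants evolve explicitly \cite{ZS}. This led Hasegawa and Nyu
\cite{HN} to propose them as carriers of information, an idea later developed systematically in
\cite{YK}. Two formats have received particular attention: switching individual eigenvalues on and
off \cite{YK,HYK}, and modulating the phases of the norming constants \cite{SABB17,SABB19}.

The pulses are given by a finite formula. Let $\lambda_k=\xi_k+\ii\eta_k$, $k=1,\dots,N$, be distinct
points of the upper half-plane, let $c_k\in\C\setminus\{0\}$, and set
\begin{equation}
\gamma_k:=c_k\ee^{-2\ii(\lambda_kt+2\lambda_k^2x)},\qquad
\Gamma_{jk}:=\frac{\ii(1+\bar\gamma_j\gamma_k)}{\lambda_k-\bar\lambda_j},\qquad
q:=2\sum_{j,k=1}^N\gamma_j(\boldsymbol\Gamma^{-1})_{jk}.
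\label{q-def}
\end{equation}
For $N=1$ this is a soliton of amplitude $2\eta_1$ and carrier frequency $-\xi_1/\pi$. We will use
the first three trace formulae.

\begin{proposition}[\cite{ZS,FT}]
\label{p:trace}
The function \eqref{q-def} solves \eqref{nls} and is a Schwartz function of $t$. It satisfies
\begin{gather*}
E:=\int_\R|q|^2\dd t=4\sum_k\eta_k,\qquad
\int_\R\Im(\bar qq_t)\dd t=-8\sum_k\eta_k\xi_k,\\
\int_\R\left(|q_t|^2-|q|^4\right)\dd t=16\sum_k\eta_k\left(\xi_k^2-\tfrac13\eta_k^2\right).
\end{gather*}
\end{proposition}

By a \emph{design} of order $N$ we mean a choice of the eigenvalues $\lambda_k$ and of the moduli
$|c_k|$. The phases $\arg(c_k)$ are the data. We take them to be independent and uniformly
distributed, and $\Prob$ and $\E$ refer to this distribution. A design has \emph{amplitude ratio at
most $K$} if
\begin{equation}
\eta:=\min_k\eta_k\le\eta_k\le K\eta,\qquad k=1,\dots,N.
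\label{ratio}
\end{equation}
For a nonempty set $S\subset\{1,\dots,N\}$, we write $q_S$ for the pulse built from the pairs
$(\lambda_k,c_k)$ with $k\in S$. Unless $x$ is mentioned, pulses are evaluated at $x=0$. Nothing is
lost by this, since propagation turns one design into another.

\subsection{Duration and bandwidth}
Let $\hat q(f):=\int_\R q(t)\ee^{-2\pi\ii ft}\dd t$. For $0<\varepsilon<1$, the \emph{duration}
$T_\varepsilon(q)$ is the least length of an interval containing a fraction $1-\varepsilon$ of the
integral of $|q|^2$. The \emph{bandwidth} $B_\varepsilon(q)$ is defined in the same way from
$|\hat q|^2$. For a single soliton, $|q|^2$ and $|\hat q|^2$ are both $\sech^2$ profiles, and
\begin{equation}
T_\varepsilon=\frac{1}{2\eta_1}\ln\left(\frac2\varepsilon-1\right),\qquad
B_\varepsilon=\frac{2\eta_1}{\pi^2}\ln\left(\frac2\varepsilon-1\right).
\label{one-soliton}
\end{equation}
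The product is about $9.94$ when $\varepsilon=10^{-4}$, and it diverges as $\varepsilon\to0$. In the
linear theory, by contrast, a time slot of length $T$ and a band of width $B$ accommodate about $TB$
orthogonal pulses when $TB$ is large \cite{LP}. This is the Nyquist rate.

How closely can the Nyquist rate be approached by letting $N$ solitons overlap? Span, Aref, B\"ulow,
and ten Brink \cite{SABB17,SABB19} posed this as the problem of minimizing the time-bandwidth product
per eigenvalue, with duration and bandwidth maximized over the phases. They carried out the
minimization numerically for $N=2,3$ and used approximations to estimate the minimum for larger $N$.
We know of no proved lower bound that grows with $N$.

Two features of the problem should be noted. First, the amplitudes must be constrained, because
solitons of negligible energy can be added to any pulse at no cost. This is the role of
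\eqref{ratio}. Second, a large number of eigenvalues does not by itself force an individual pulse to
be long or wide-band. The function $N\sech(t)$ is an $N$-soliton \cite{SY}, and its duration and
bandwidth do not depend on $N$. Our lower bounds use the variation of the phases in an essential way.

\subsection{Main results}
We say that a design \emph{fits} $(T,B,\varepsilon)$ if
\begin{equation}
\Prob\left(T_\varepsilon(q)\le T\ \text{ and }\ B_\varepsilon(q)\le B\right)\ge\tfrac12.
\label{fits}
\end{equation}
This allows badly behaved symbols to be discarded, as is done in \cite{YK}. It is a weaker
requirement than the worst-case one of \cite{SABB17,SABB19}, so our lower bounds apply to their
definition as well. Our first result is the following.

\begin{theorem}[Lower bound]
\label{t:lower}
Given $K\ge1$ and $\delta>0$, there are positive constants $\varepsilon_0$, $c_0$, $N_0$ with the
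following property. Suppose that a design of order $N\ge N_0$ and amplitude ratio at most $K$ fits
$(T,B,\varepsilon)$ with $\varepsilon\le\varepsilon_0$. Suppose also that at least one of these
conditions holds:
\begin{itemize}
\item[(A)] one band of width $B$ contains a fraction $1-\varepsilon$ of the energy of each of the
single solitons $q_{\{1\}},\dots,q_{\{N\}}$;
\item[(B)] $\ln(N)\sum_k\eta_k^2\le c_0B^2$.
\end{itemize}
Then $TB\ge(2-\delta)N$.
\end{theorem}

Condition (A) is automatic when eigenvalues may be switched off. Condition (B) is meant for pure
phase modulation. It keeps the random fluctuations of the pulse small in comparison with the
bandwidth. The constant $2$ is attained by eigenvalues equally spaced on a horizontal line.

\begin{theorem}[An optimal design]
\label{t:upper}
Let $\lambda_k=k-\frac12(N+1)+\ii N^{1/4}$ and $|c_k|=1$. There are absolute constants $c,C>0$ such
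that the following hold for all large $N$, every nonempty $S\subset\{1,\dots,N\}$, and every $x$
with $|x|\le N^{-9/8}$.
\begin{itemize}
\item[(i)] For all phases, the fraction of the energy of $q_S(\cdot,x)$ outside the slot
$|t|\le\pi+3N^{-1/8}$ is at most $C\exp(-2N^{1/8})$.
\item[(ii)] With probability at least $1-\exp(-cN^{1/4})$, the fraction of the energy of
$q_S(\cdot,x)$ outside the band $|f|\le N/(2\pi)+N^{15/16}$ is at most $CN^{-1/16}$.
\end{itemize}
\end{theorem}

The slot and the band have lengths whose product is $2N(1+O(N^{-1/16}))$. The mean power of the full
pulse is of order $N^{5/4}$, so the allowed range of $x$ covers a number of nonlinear lengths
proportional to $N^{1/8}$.

Together, these theorems solve the packing problem for signalling that uses both formats. Let
$\mathcal P_K(N,\varepsilon)$ be the infimum of $|I|\,|J|$ over all slots $I$, bands $J$, and designs
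of order $N$ and amplitude ratio at most $K$ that meet the following requirement. For every nonempty
$S$, with probability at least $\frac12$, the pulse $q_S$ has at most a fraction $\varepsilon$ of its
energy outside $I$ and at most a fraction $\varepsilon$ outside $J$.

\begin{corollary}[Half the Nyquist rate]
\label{c:nyquist}
For every $K\ge1$,
\[
\lim_{\varepsilon\to0}\liminf_{N\to\infty}\frac{\mathcal P_K(N,\varepsilon)}{N}
=\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac{\mathcal P_K(N,\varepsilon)}{N}=2.
\]
If only purely imaginary eigenvalues are allowed, then for small $\varepsilon$ the corresponding lower
limit as $N\to\infty$ is at least $cK^{-1}\ln(1/\varepsilon)$, where $c>0$ is an absolute constant.
\end{corollary}

The mechanism behind the lower bound is a limit on how many eigenvalues can have real parts in a
given interval. It holds for every finite $N$ and makes no reference to the Fourier transform.

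\begin{theorem}[Exclusion principle]
\label{t:exclusion}
Consider a design satisfying \eqref{ratio}. Suppose that the mean energy outside some time interval
of length $T$ is at most $\varepsilon E$, where $0<\varepsilon<\frac12$. Then
\begin{equation}
\eta T\ge\frac1{4K}\ln\left(\frac1{2\varepsilon}\right).
\label{min-duration}
\end{equation}
Moreover, the number $n$ of eigenvalues with real part in any given interval of length $W$ satisfies
\begin{equation}
n\le\frac{TW}{2\pi}+C\theta\,(N+TW),\qquad
\theta:=\frac1{\sqrt{\eta T}}+\sqrt{\frac{K\eta}{W}}+K\varepsilon,
\label{exclusion}
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

A band of width $B$ corresponds to $W=\pi B$, so the leading term in \eqref{exclusion} is
$\frac12TB$. A continuum counterpart is known in the spectral theory of soliton gases, which is built
on thermodynamic limits of finite-gap solutions \cite{ET,KT}. There the Green potential of the
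density of states is bounded by the imaginary part of the spectral parameter, with equality on the
spectrum of a condensate. Proposition~\ref{p:potential} below is a version of that bound for actual
$N$-soliton pulses.

Our last result needs neither (A) nor (B). The mean time $\bar t$ and mean angular frequency
$\bar\omega$ of a pulse do not depend on the phases (see Section~\ref{s:gabor}). Define
\begin{equation}
\Delta_t^2:=\frac1E\,\E\int_\R(t-\bar t\,)^2|q|^2\dd t,\qquad
\Delta_\omega^2:=\frac1E\,\E\int_\R|q_t-\ii\bar\omega q|^2\dd t.
\end{equation}

\begin{theorem}[Uncertainty principle for $N$ solitons]
\label{t:gabor}
There are absolute constants $c,C>0$ such that every design of order $N$ and amplitude ratio at most
$K$ satisfies $\Delta_t\Delta_\omega\ge cK^{-2}N$. For every $N$ there is a design with $K=1$ and
$\Delta_t\Delta_\omega\le CN$.
\end{theorem}

This is a nonlinear analogue of Shapiro's mean-dispersion principle for orthonormal systems
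\cite{JP}.

\begin{remark}
Two questions are not answered here. For pure phase modulation with neither (A) nor (B), we obtain
only the linear bound of Theorem~\ref{t:gabor}, and not the constant $2$. Also, the bandwidth bound
in Theorem~\ref{t:upper} holds for typical phases. For the worst-case definition we prove the lower
bound but do not claim that it is attained.
\end{remark}

Section~\ref{s:tau} studies the tau function of a pulse with random phases. We approximate it by its
largest term, following the idea used by Lax and Levermore \cite{LL} for the Korteweg-de Vries
equation. In their setting all terms are positive. Here they are not, and positivity is replaced by
Jensen's inequality on the torus of phases, as in the theory of Ronkin functions \cite{PR}.
Section~\ref{s:time} proves Theorem~\ref{t:exclusion}, and Section~\ref{s:frequency} relates the
eigenvalues to the Fourier spectrum. The remaining proofs are in Section~\ref{s:proofs}. Throughout,
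$c$ and $C$ denote positive absolute constants that may change from line to line.

\section{The tau function of a pulse with random phases}
\label{s:tau}

\subsection{Adding one soliton}
Let $\mathbf C$ be the Cauchy matrix with entries $C_{jk}:=\ii/(\lambda_k-\bar\lambda_j)$, and define
\begin{equation}
\tau:=\frac{\det\boldsymbol\Gamma}{\det\mathbf C},\qquad
m(t):=\int_{-\infty}^t|q(s)|^2\dd s.
\end{equation}
Let $\mathbf V$ be the $2\times N$ matrix with columns $\mathbf v_k:=(\gamma_k,1)^\top$, and let
$\boldsymbol\Lambda:=\operatorname{diag}(\lambda_k)$. The dressing matrix is
\begin{equation}
\mathbf D(\zeta):=\mathbb I-\ii\mathbf V\boldsymbol\Gamma^{-1}
(\zeta-\boldsymbol\Lambda^*)^{-1}\mathbf V^*,
\label{dressing}
\end{equation}
where $*$ denotes the conjugate transpose. It is classical \cite{ZS,FT} that, with
$\sigma_3=\operatorname{diag}(1,-1)$,
\begin{equation}
\mathbf D_t=-\ii\zeta[\sigma_3,\mathbf D]+\begin{bmatrix}0&q\\-\bar q&0\end{bmatrix}\mathbf D.
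\label{zs}
\end{equation}
It is also classical that the first column of $\mathbf D(\zeta)$ tends to $(1,0)^\top$ as
$t\to-\infty$ and to $(a(\zeta),0)^\top$ as $t\to+\infty$, where
$a(\zeta):=\prod_k(\zeta-\lambda_k)/(\zeta-\bar\lambda_k)$.

The next lemma is the usual Darboux step. A superscript $(k)$ refers to the pulse with the $k$-th
soliton omitted.

\begin{lemma}
\label{l:darboux}
We have $m=\partial_t\ln\tau$. The quantities $q$, $m$, $\tau$ depend on $(t,x)$ and on the norming
constants only through $(\gamma_1,\dots,\gamma_N)$. For each $k$, the vector
$\boldsymbol\psi:=\mathbf D^{(k)}(\lambda_k)\mathbf v_k$ is nonzero. If $\mathbf P$ is the orthogonal
projection onto it, then
\begin{equation}
q=q^{(k)}+4\eta_kP_{12},\qquad m=m^{(k)}+4\eta_kP_{11},\qquad
\tau=\kappa_k\tau^{(k)}|\boldsymbol\psi|^2,
\label{darboux}
\end{equation}
where $\kappa_k>0$ depends only on the eigenvalues.
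\end{lemma}

A short proof is included in Appendix~\ref{a:darboux}.

\subsection{The dominant term}
The Green function of the upper half-plane is
\begin{equation}
G(\zeta,\lambda):=\ln\left|\frac{\zeta-\bar\lambda}{\zeta-\lambda}\right|
=\frac12\ln\left(1+\frac{4\Im(\zeta)\Im(\lambda)}{|\zeta-\lambda|^2}\right).
\end{equation}
We write $G_{jk}:=G(\lambda_j,\lambda_k)$ and $F(\zeta):=\sum_kG(\zeta,\lambda_k)=-\ln|a(\zeta)|$.
For $y,d>0$,
\begin{equation}
\int_\R G(\xi+\ii y,\lambda_k)\dd\xi=2\pi\min(y,\eta_k),\qquad
\int_{|\xi-\xi_k|>d}G(\xi+\ii y,\lambda_k)\dd\xi\le\frac{4y\eta_k}{d}.
\label{G-integrals}
\end{equation}
For any $S\subset\{1,\dots,N\}$, set
\begin{equation}
\ell_k:=\ln|\gamma_k|^2=\ln|c_k|^2+4\eta_k(t+4\xi_kx),\qquad
H_S:=\sum_{k\in S}\ell_k+2\sum_{j\in S}\sum_{k\notin S}G_{jk}.
\label{H-def}
\end{equation}
Thus $H_S$ is an affine function of $t$ with slope $E_S:=4\sum_{k\in S}\eta_k$. Finally, let
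\[
R:=\E\ln\tau .
\]
At fixed $(t,x)$ the $\gamma_k$ are independent and uniformly distributed on circles, so $R$ is a
smooth function of $(\ell_1,\dots,\ell_N)$. Regarded as a function of $t$, it satisfies $R'=\E m$ and
$R''=\E|q|^2>0$.

\begin{lemma}
\label{l:dominant}
For all phases,
\begin{equation}
\tau^{1/2}\le\sum_S\ee^{H_S/2}.
\label{tau-upper}
\end{equation}
The function $R$ is convex in $(\ell_1,\dots,\ell_N)$, and
\begin{equation}
\max_SH_S\le R\le\max_SH_S+N\ln4.
\label{R-bounds}
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\mathbf C$ is the Gram matrix of the functions $e_k(s):=\ee^{\ii\lambda_ks}$ in
$L^2(0,\infty)$. Hence $\boldsymbol\Gamma$ is the Gram matrix of the vectors $(e_k,\gamma_ke_k)$ in
$L^2\oplus L^2$. Expanding their exterior product gives
\begin{equation}
\det\boldsymbol\Gamma=\Big\|\sum_S\gamma_Sw_S\Big\|^2,\qquad\gamma_S:=\prod_{k\in S}\gamma_k.
\label{wedge}
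\end{equation}
Here $w_S$ is the exterior product of the vectors $(0,e_k)$ for $k\in S$ and $(e_k,0)$ for
$k\notin S$. Its squared norm is the product $\det\mathbf C_S\det\mathbf C_{S^c}$ of two principal
minors. By Cauchy's determinant formula,
\[
\det\mathbf C_S=\prod_{k\in S}\frac1{2\eta_k}\cdot\exp\Big(-2\sum_{j<k,\ j,k\in S}G_{jk}\Big).
\]
Therefore $\|\gamma_Sw_S\|^2=\ee^{H_S}\det\mathbf C$. The triangle inequality now gives
\eqref{tau-upper}, and with it the upper bound in \eqref{R-bounds}.

For any vectors $u,v$, subharmonicity shows that the mean over $\phi$ of $\ln\|u+\ee^{\ii\phi}v\|$ is
at least $\ln\|u\|$, and by symmetry at least $\ln\|v\|$. The sum in \eqref{wedge} is affine in each
$\gamma_k$. Averaging over one phase at a time, we may thus discard at each step either the terms
that contain $\gamma_k$ or those that do not. This yields $R\ge H_S$ for every $S$.

Finally, \eqref{wedge} shows that $\ln\tau$ is plurisubharmonic in $(\gamma_1,\dots,\gamma_N)$. The
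mean of a plurisubharmonic function over a torus is convex in the logarithms of the radii.
\end{proof}

It also follows from \eqref{wedge} that $\ln\tau\to0$ as $t\to-\infty$ and
$\ln\tau-\sum_k\ell_k\to0$ as $t\to+\infty$. The convergence is exponential and extends to all
derivatives in $t$ and $x$. Since $\ln\tau$ is convex in $t$, both of these differences are
nonnegative.

\subsection{Fluctuations and tails}
Let $\Sigma:=(\sum_k\eta_k^2)^{1/2}$. By \eqref{darboux}, changing the $k$-th phase changes $m(t)$ by
at most $4\eta_k$. McDiarmid's inequality \cite[Theorem 6.2]{BLM} then gives
\begin{equation}
\Prob\left(|m(t)-R'(t)|>s\right)\le2\exp\left(-\frac{s^2}{8\Sigma^2}\right),\qquad s>0,\quad t\in\R.
\label{mcdiarmid}
\end{equation}
We also need a bound on the mean intensity.

\begin{lemma}
\label{l:intensity}
For all $t$, we have $R''\le8\Sigma^2$ and $R''\le8(\max_k\eta_k)\min(R',E-R')$.
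\end{lemma}

\begin{proof}
Fix $k$ and all phases but the $k$-th, and let $\E_k$ denote the average over that phase. In
Lemma~\ref{l:darboux} we have $\boldsymbol\psi=\gamma_k\mathbf u+\mathbf u'$, where $\mathbf u$ and
$\mathbf u'$ do not depend on $\gamma_k$. Put
\[
p:=|\gamma_k\mathbf u|^2,\qquad p':=|\mathbf u'|^2,\qquad
w:=|\gamma_k\det[\mathbf u,\mathbf u']|,\qquad\varrho:=\sqrt{(p-p')^2+4w^2}.
\]
Then $|\boldsymbol\psi|^2=p+p'+2\sqrt{pp'-w^2}\cos\phi$ with $\phi$ uniformly distributed. Since
$\boldsymbol\psi$ never vanishes, $0<\varrho\le p+p'$, and
\[
\E_k|\boldsymbol\psi|^{-2}=\frac1\varrho,\qquad
\E_k\ln|\boldsymbol\psi|^2=\ln\left(\frac{p+p'+\varrho}2\right).
\]
Both $p$ and $w^2$ are proportional to $\ee^{\ell_k}$. Differentiation therefore gives
\[
\nu_k:=\frac{\partial}{\partial\ell_k}\E_k\ln\tau=\frac12\left(1+\frac{p-p'}\varrho\right)\in[0,1],
\qquad\nu_k(1-\nu_k)=\frac{w^2}{\varrho^2}.
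\]
Let $\mathbf P^\circ$ be the orthogonal projection onto the longer of $\gamma_k\mathbf u$ and
$\mathbf u'$. It does not depend on the $k$-th phase. The operator norm of
$\mathbf P-\mathbf P^\circ$ is the sine of the angle between the two ranges, so
\[
\E_k\|\mathbf P-\mathbf P^\circ\|^2=\E_k\frac{w^2}{\max(p,p')|\boldsymbol\psi|^2}
=\frac{w^2}{\max(p,p')\varrho}\le2\nu_k(1-\nu_k).
\]
By \eqref{darboux}, the variance of $q$ with respect to the $k$-th phase is thus at most
$32\eta_k^2\nu_k(1-\nu_k)$.

A common rotation of all the $\gamma_k$ rotates $q$, so $\E q=0$. The Efron-Stein inequality
\cite[Theorem 3.1]{BLM} now gives
\[
R''=\E|q|^2\le32\sum_k\eta_k^2\,\E[\nu_k(1-\nu_k)].
\]
Both claims follow, because $R'=4\sum_k\eta_k\E\nu_k$ and $E-R'=4\sum_k\eta_k\E[1-\nu_k]$.
\end{proof}

\section{Distribution of energy in time: proof of Theorem~\ref{t:exclusion}}
\label{s:time}

We first prove an estimate that is valid for arbitrary amplitudes.

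\begin{proposition}
\label{p:potential}
Suppose that the mean energy outside a time interval of length $T$ is at most $\varepsilon E$. Then
for all $y,h>0$ and every bounded interval $\Omega\subset\R$,
\begin{equation}
\int_\Omega F(\xi+\ii y)\dd\xi\le|\Omega|(T+2h)y+2|\Omega|\ln\left(1+\frac{CNy}{|\Omega|}\right)
+\frac\pi2\left(\varepsilon E+\frac{3N}h\right).
\label{potential}
\end{equation}
\end{proposition}

The proof occupies the next two subsections. For a set $A$ of indices we write
$F_A(\zeta):=\sum_{k\in A}G(\zeta,\lambda_k)$.

\subsection{A discrete equilibrium condition}
Extend the given time interval by $h$ at both ends. Call the result $[t_-,t_+]$ and its length
$T':=T+2h$. Let $S_\pm$ be sets that maximize $H_S(t_\pm)$. By \eqref{R-bounds},
\[
R(t_-+h)\ge H_{S_-}(t_-)+hE_{S_-}\ge R(t_-)-N\ln4+hE_{S_-}.
\]
Convexity of $R$ then gives $E_{S_-}\le R'(t_-+h)+N\ln(4)/h$. In the same way,
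$E_{S_+}\ge R'(t_+-h)-N\ln(4)/h$. Hence
\begin{equation}
E_{S_-}+E_{S_+^c}\le\varepsilon E+\frac{3N}h.
\label{tails}
\end{equation}

Set $A:=S_+\setminus S_-$ and $A':=S_-\setminus S_+$, and let $k\in A$. Adding $k$ to $S_-$ cannot
increase $H_S(t_-)$, and removing $k$ from $S_+$ cannot increase $H_S(t_+)$. Written out, these
statements are
\[
\ell_k(t_-)+2\sum_{j\ne k}\left(1-2\cdot\mathbf 1_{S_-}(j)\right)G_{jk}\le0,\qquad
-\ell_k(t_+)+2\sum_{j\ne k}\left(2\cdot\mathbf 1_{S_+}(j)-1\right)G_{jk}\le0.
\]
We add them and use $\ell_k(t_+)-\ell_k(t_-)=4\eta_kT'$. The norming constant cancels, leaving
\begin{equation}
\sum_{j\in A\setminus\{k\}}G_{jk}-\sum_{j\in A'}G_{jk}\le\eta_kT',\qquad k\in A.
\label{equilibrium}
\end{equation}

\subsection{Extension to the upper half-plane}
Consider the meromorphic function
\[
g(\zeta):=\ee^{\ii T'\zeta}\prod_{j\in A'}\frac{\zeta-\lambda_j}{\zeta-\bar\lambda_j}
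\prod_{k\in A}\frac{\zeta-\bar\lambda_k}{\zeta-\lambda_k}.
\]
It has modulus one on $\R$, and $\ln|g(\zeta)|=F_A(\zeta)-F_{A'}(\zeta)-T'\Im(\zeta)$. Its poles in
the upper half-plane are simple and lie at $\lambda_k$, $k\in A$. Condition \eqref{equilibrium} says
exactly that the residues $r_k$ satisfy $|r_k|\le2\eta_k$. The function
\[
g(\zeta)-\sum_{k\in A}r_k\left(\frac1{\zeta-\lambda_k}-\frac1{\bar\zeta-\lambda_k}\right)
\]
is bounded and harmonic in the upper half-plane and agrees with $g$ on $\R$. Its modulus is therefore
at most one. With $\zeta=\xi+\ii y$, it follows that
\[
|g(\zeta)|\le1+\sum_{k\in A}\frac{4y\eta_k}{|\zeta-\lambda_k||\bar\zeta-\lambda_k|}
=1+2\sum_{k\in A}\sinh G(\zeta,\lambda_k).
\]
Put $\varphi_k(\zeta):=2(\ee^{G(\zeta,\lambda_k)/2}-1)$. Then
$2\sinh G(\zeta,\lambda_k)\le2\varphi_k+\varphi_k^2$, so $|g|\le(1+\sum_k\varphi_k)^2$. Taking
logarithms and adding $F_{A^c}$ to both sides, we obtain
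\begin{equation}
F(\zeta)\le T'y+2\ln\Big(1+\sum_{k}\varphi_k(\zeta)\Big)+F_{A'}(\zeta)+F_{A^c}(\zeta).
\label{pointwise}
\end{equation}

We integrate \eqref{pointwise} over $\xi\in\Omega$. Since $A'=S_-\cap S_+^c$ and $A^c=S_-\cup S_+^c$,
the last two terms contribute at most $\frac\pi2(E_{S_-}+E_{S_+^c})$ by \eqref{G-integrals}. This is
bounded by \eqref{tails}. For the logarithmic term we claim that
\begin{equation}
\int_\R\varphi_k(\xi+\ii y)\dd\xi\le C\min(y,\eta_k).
\label{phi-integral}
\end{equation}
Let $b\le b'$ be the numbers $y$ and $\eta_k$ in increasing order, and let $u:=\xi-\xi_k$. Then
\[
\varphi_k=2\left(1+\frac{4bb'}{u^2+(b'-b)^2}\right)^{1/4}-2.
\]
If $b'\ge2b$, this is at most $2bb'/(u^2+\frac14b'^2)$, whose integral is $4\pi b$. If $b'<2b$, it is
at most $2(1+8b^2/u^2)^{1/4}-2$, whose integral is a finite multiple of $b$. This proves
\eqref{phi-integral}. Jensen's inequality now bounds the integral of the logarithmic term by
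$2|\Omega|\ln(1+CNy/|\Omega|)$, which completes the proof of Proposition~\ref{p:potential}. \qed

\subsection{Counting eigenvalues}
\begin{proof}[Proof of Theorem~\ref{t:exclusion}]
By Lemma~\ref{l:intensity}, the logarithmic derivatives of $R'$ and $E-R'$ are at most $8K\eta$ in
absolute value. Hence $R'$ needs a time of at least $\ln(1/(2\varepsilon))/(8K\eta)$ to rise from
$\varepsilon E$ to $\frac12E$. It needs the same time to rise from $\frac12E$ to $(1-\varepsilon)E$.
This proves \eqref{min-duration}.

In proving \eqref{exclusion} we may assume that $\theta\le1$, since $n\le N$. Take
\[
y:=\eta,\qquad h:=\sqrt{T/\eta}\le\theta T,\qquad d:=\sqrt{K\eta W}\le\theta W,
\]
and let $\Omega$ be the given interval of length $W$, extended by $d$ at both ends. By
\eqref{G-integrals}, each of the $n$ eigenvalues contributes at least
$2\pi\eta(1-K\eta/d)\ge2\pi\eta(1-\theta)$ to the left-hand side of \eqref{potential}. We divide
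\eqref{potential} by $2\pi\eta$ and use $\ln(1+s)\le\sqrt s$ and $E\le4K\eta N$. The result is
\[
n(1-\theta)\le\frac{TW}{2\pi}(1+2\theta)^2+C\sqrt{\frac{NW}\eta}+K\varepsilon N+\frac{N}{\eta h}.
\]
Since $\sqrt{NW/\eta}\le\theta\sqrt{N\cdot TW}$ and $1/(\eta h)\le\theta$, this gives
\eqref{exclusion}.
\end{proof}

\section{Distribution of energy in frequency}
\label{s:frequency}

We compare two measures on $\R$, both of mass $E$. The first is $\alpha:=\sum_k4\eta_k\delta_{\xi_k}$.
The second, denoted $\beta$, is the image of $|\hat q(f)|^2\dd f$ under $f\mapsto-\pi f$.

\begin{proposition}
\label{p:frequency}
If $y\ge C\Sigma$, then the following holds with probability at least
$1-\sqrt N\exp(-cy^2/\Sigma^2)$. For every interval $J$ and every $d>0$, the set
$O:=\{\xi:\dist(\xi,J)>d\}$ satisfies
\begin{equation}
\alpha(O)\le4\beta(J^c)+\frac{3y}dE,\qquad\beta(O)\le4\alpha(J^c)+\frac{3y}dE.
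\label{alpha-beta}
\end{equation}
\end{proposition}

\subsection{Absence of spikes}
\begin{lemma}
\label{l:spikes}
If $y\ge C\Sigma$, then with probability at least $1-\sqrt N\exp(-cy^2/\Sigma^2)$,
\begin{equation}
\sup_{t\in\R}\int_t^{t+1/y}|q(s)|^2\dd s\le\frac y{100}.
\label{no-spikes}
\end{equation}
\end{lemma}

\begin{proof}
Define $t_i$ by $R'(t_i)=iy/800$, for all positive integers $i$ with $iy/800<E$. Since
$E\le4\sqrt N\Sigma$, there are at most $\frac12\sqrt N$ such points when $y\ge C\Sigma$. By
Lemma~\ref{l:intensity}, consecutive points are at least $y/(6400\Sigma^2)\ge1/y$ apart. They cut
$\R$ into cells, each of mean energy at most $y/800$, and any interval of length $1/y$ lies in the
union of at most two adjacent cells. Hence \eqref{no-spikes} holds as soon as
$|m(t_i)-R'(t_i)|\le y/400$ for all $i$. The claim follows from \eqref{mcdiarmid} and a union bound.
\end{proof}

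\subsection{Comparison with the linear spectrum}
The quadratic approximation to $F=-\ln|a|$ is
\begin{equation}
F_2(\xi+\ii y):=\frac12\int_\R\frac{y\dd\beta(\xi')}{(\xi-\xi')^2+y^2}.
\label{F2}
\end{equation}
Comparisons between $\ln a$ and its quadratic term are standard; see for instance \cite{KVZ,KoT}. We
need one that assumes only local smallness of the energy.

\begin{lemma}
\label{l:linear}
If $y>\max_k\eta_k$ and \eqref{no-spikes} holds, then $\frac12F\le F_2\le2F$ on the line
$\Im(\zeta)=y$.
\end{lemma}

\begin{proof}
Let $(\mu_1,\mu_2)^\top$ be the first column of $\mathbf D(\zeta)$ and put $w:=\mu_2/\mu_1$. By
\eqref{zs},
\[
w_t=2\ii\zeta w-\bar q-qw^2,\qquad
\partial_t\ln\left(|\mu_1|^2+|\mu_2|^2\right)=-\frac{4y|w|^2}{1+|w|^2}.
\]
Since $w\to0$ as $t\to-\infty$, the first equation can be written as
\begin{equation}
w(t)=w_0(t)-\int_{-\infty}^t\ee^{2\ii\zeta(t-s)}q(s)w(s)^2\dd s,\qquad
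w_0(t):=-\int_{-\infty}^t\ee^{2\ii\zeta(t-s)}\bar q(s)\dd s.
\label{riccati}
\end{equation}
Splitting the half-line into intervals of length $1/y$ and using \eqref{no-spikes}, we find
\[
\int_{-\infty}^t\ee^{-2y(t-s)}|q(s)|\dd s\le\frac18,\qquad
\int_{-\infty}^t\ee^{-2y(t-s)}|q(s)|^2\dd s\le\frac y{50}.
\]
The first bound and a continuity argument in \eqref{riccati} show that $w$ exists for all $t$ and
satisfies $|w|\le\frac15$. Integrating the logarithmic derivative above then gives
\[
F(\zeta)=2y\int_\R\frac{|w|^2}{1+|w|^2}\dd t.
\]
This is finite because $a(\zeta)\ne0$, so $w\in L^2(\R)$. By the second bound and the Cauchy-Schwarz
inequality,
\[
|w(t)-w_0(t)|^2\le\frac1{25}\cdot\frac y{50}\int_{-\infty}^t\ee^{-2y(t-s)}|w(s)|^2\dd s.
\]
Hence $\|w-w_0\|_{L^2}\le\frac1{50}\|w\|_{L^2}$. Finally, $2y\|w_0\|_{L^2}^2=F_2(\zeta)$ by
Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:frequency}]
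We work on the event \eqref{no-spikes}, and we may assume that $y>\max_k\eta_k$. On the line
$\Im(\zeta)=y$, the function $F$ is a superposition of even nonnegative kernels centered at the
points of the support of $\alpha$. Per unit mass of $\alpha$, each kernel has integral $\frac\pi2$,
and its integral beyond distance $d$ from the center is at most $y/d$; see \eqref{G-integrals}. By
\eqref{F2}, the same is true of $F_2$ and $\beta$.

A kernel centered in $O$ has at least half of its integral in $O$. Therefore
\[
\frac\pi4\alpha(O)\le\int_OF\dd\xi\le2\int_OF_2\dd\xi\le\pi\beta(J^c)+\frac{2y}dE.
\]
This is the first inequality in \eqref{alpha-beta}. Exchanging the roles of $(F,\alpha)$ and
$(F_2,\beta)$ gives the second.
\end{proof}

\section{Bounds on the time-bandwidth product}
\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:lower}}
\label{s:lower}
Duration and bandwidth decrease as $\varepsilon$ increases, so we may assume that
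$\varepsilon=\varepsilon_0<\frac1{12}$.

We first pass from typical phases to the mean. Define $t_1<t_2$ by $R'(t_1)=3\varepsilon E$ and
$R'(t_2)=(1-3\varepsilon)E$. By \eqref{ratio} we have $E^2\ge16N\Sigma^2/K$. Hence \eqref{mcdiarmid}
shows that, with probability at least $1-4\exp(-2\varepsilon^2N/K)$, the energy to the left of $t_1$
and the energy to the right of $t_2$ both exceed $\varepsilon E$. On this event
$T_\varepsilon(q)\ge t_2-t_1$. For large $N$, \eqref{fits} therefore forces $t_2-t_1\le T$. So
Theorem~\ref{t:exclusion} applies with $6\varepsilon$ in place of $\varepsilon$, and
\begin{equation}
\theta\le\left(\frac{4K}{\ln(1/(12\varepsilon))}\right)^{1/2}+\sqrt{\frac{K\eta}W}+6K\varepsilon.
\label{theta}
\end{equation}

Suppose that (A) holds. The band must contain the median frequency $-\xi_k/\pi$ of each single
soliton. Thus all the $\xi_k$ lie in an interval of length $W:=\pi B$. Also, \eqref{one-soliton}
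gives $B\ge2\pi^{-2}\eta\ln(1/\varepsilon)$. Hence the right-hand side of \eqref{theta} tends to zero
with $\varepsilon$, uniformly over designs. With $n=N$, \eqref{exclusion} reads
\[
(1-C\theta)N\le\left(\tfrac12+C\pi\theta\right)TB,
\]
and the conclusion follows if $\varepsilon_0$ is small enough.

Suppose instead that (B) holds. Fix a small $s>0$ and take $y:=s^2B$ and $d:=sB$. Then
$y^2/\Sigma^2\ge s^4\ln(N)/c_0$. If $c_0$ is small in terms of $s$ and $N$ is large, the event in
Proposition~\ref{p:frequency} has probability greater than $\frac12$. Hence there is a choice of
phases for which both \eqref{alpha-beta} and $B_\varepsilon(q)\le B$ hold. For these phases,
$\beta(J^c)\le\varepsilon E$ for some interval $J$ of length $\pi B$. So
$\alpha(O)\le(4\varepsilon+3s)E$.

By \eqref{ratio}, at most $K(4\varepsilon+3s)N$ eigenvalues have real part in $O$. The real parts of
the others lie in an interval of length $W:=(\pi+2s)B$. Since $\eta\le\sqrt{c_0}B$, the right-hand
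side of \eqref{theta} is small when $\varepsilon_0$ and $c_0$ are. Now \eqref{exclusion} gives
\[
\left(1-K(4\varepsilon+3s)-C\theta\right)N\le\left(\frac1{2\pi}+C\theta\right)(\pi+2s)TB.
\]
Choosing $s$, then $\varepsilon_0$ and $c_0$, and finally $N_0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:upper}}
\label{s:upper}
Consider any pulse with $n$ solitons whose eigenvalues have a common imaginary part $\eta$ and real
parts differing by integers. Write $\ell_k=4\eta(t-t_k)$. Since $G(\xi+\ii\eta,\lambda_k)$ decreases
with $|\xi-\xi_k|$, \eqref{G-integrals} gives $\sum_{j\ne k}G_{jk}\le2\pi\eta$. Hence
$H_{S'}\le\sum_{k\in S'}4\eta(t-t_k+\pi)$ for every subset $S'$ of the indices. The same argument
applies to the complement of $S'$. Substituting in \eqref{tau-upper}, we obtain for all phases
\begin{equation}
\begin{aligned}
0\le\ln\tau&\le2\sum_k\ln\left(1+\ee^{2\eta(t-t_k+\pi)}\right),\\
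0\le\ln\tau-\sum_k\ell_k&\le2\sum_k\ln\left(1+\ee^{2\eta(t_k-t+\pi)}\right).
\end{aligned}
\label{lattice}
\end{equation}

For the pulse $q_S(\cdot,x)$ in the theorem we have $n=|S|$, $\eta=N^{1/4}$, and
$|t_k|=4|\xi_kx|\le2N^{-1/8}$. By convexity, $m(t)\le\eta\ln\tau(t+1/\eta)$. At $t=-\pi-3N^{-1/8}$,
the first line of \eqref{lattice} therefore gives
\[
m(t)\le2\ee^2\eta n\exp(-2N^{1/8}).
\]
The second line gives the same bound for the energy to the right of $\pi+3N^{-1/8}$. The total energy
is $4\eta n$, so (i) follows.

For (ii), apply Proposition~\ref{p:frequency} to $q_S(\cdot,x)$ with
\[
y:=N^{7/8},\qquad J:=[-\tfrac12N,\tfrac12N],\qquad d:=\pi N^{15/16}.
\]
Here $\Sigma\le N^{3/4}$ and $\alpha(J^c)=0$. So with probability at least
$1-\sqrt N\exp(-cN^{1/4})$, the set $O$ carries at most a fraction $N^{-1/16}$ of $\beta$. This is
(ii), after decreasing $c$. \qed

\subsection{Proof of Corollary~\ref{c:nyquist}}
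Theorem~\ref{t:upper} gives $\limsup_{N\to\infty}\mathcal P_K(N,\varepsilon)/N\le2$ for every
$\varepsilon$. Conversely, consider a design admitted in the definition of
$\mathcal P_K(N,\varepsilon)$, and put $T:=|I|$ and $B:=|J|$. Taking $S=\{1,\dots,N\}$ shows that it
fits $(T,B,\varepsilon)$. Taking $S$ to be a single index shows that (A) holds, since the phase of a
single soliton does not affect $|\hat q|$. Theorem~\ref{t:lower} then gives the first assertion.

If all eigenvalues are imaginary, we may take $n=N$ and $W=MK\eta$ in \eqref{exclusion}, for any
$M>0$. Choose $M$ to be a large absolute constant. For small $\varepsilon$ and large $N$,
\eqref{theta} and \eqref{exclusion} give $N\le TW=MK\eta T$. Combining this with
$B\ge2\pi^{-2}\eta\ln(1/\varepsilon)$ proves the second assertion. \qed

\subsection{Proof of Theorem~\ref{t:gabor}}
\label{s:gabor}
The mean time $\bar t:=E^{-1}\int t|q|^2\dd t$ is the point where the two asymptotes of $\ln\tau$
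cross, so $\bar t=-E^{-1}\sum_k\ln|c_k|^2$. By Proposition~\ref{p:trace}, the mean angular frequency
is $\bar\omega=-8E^{-1}\sum_k\eta_k\xi_k$. Neither depends on the phases. A common real shift of the
eigenvalues multiplies $q(t,0)$ by a plane wave, so we may assume that $\bar\omega=0$. Let
$\Delta_\xi^2:=\sum_k\eta_k\xi_k^2/\sum_k\eta_k$.

The following inequality fails for some individual pulses, such as $N\sech(t)$ with $N\ge2$, but it
holds on average.

\begin{lemma}
\label{l:virial}
For every design, $\displaystyle\E\int_\R|q|^4\dd t\le2\,\E\int_\R|q_t|^2\dd t$.
\end{lemma}

\begin{proof}
The local conservation laws of mass and momentum for \eqref{nls} combine to give
\[
\partial_x^2|q|^2=\partial_t^2\left(4|q_t|^2-2|q|^4-\partial_t^2|q|^2\right).
\]
We substitute $|q|^2=\partial_t^2\ln\tau$ on the left and integrate twice from $t=-\infty$. This
gives
\[
\partial_x^2\ln\tau=4|q_t|^2-2|q|^4-\partial_t^2|q|^2 .
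\]
The mean of the left-hand side is $\partial_x^2R$. It is nonnegative, because $R$ is convex in
$(\ell_1,\dots,\ell_N)$ and each $\ell_k$ is affine in $x$. Integration over $t$ finishes the proof.
\end{proof}

By Chebyshev's inequality, the mean energy outside $|t-\bar t\,|\le\frac12T$ is at most
$4E\Delta_t^2/T^2$. With $T=4\Delta_t$, \eqref{min-duration} then gives $K\eta\Delta_t\ge c$. Next we
apply \eqref{exclusion} with
\[
T:=MK\Delta_t,\qquad W:=MK(\Delta_\xi+\eta),\qquad\varepsilon:=\frac4{M^2K^2},
\]
where $M$ is large. Then $\theta\le CM^{-1/2}$, and all but at most $4N/M^2$ of the eigenvalues
satisfy $|\xi_k|\le\frac12W$. For a suitable absolute constant $M$ we conclude that $N\le TW$, that
is,
\begin{equation}
N\le CK^2\Delta_t(\Delta_\xi+\eta).
\label{count}
\end{equation}

If $\Delta_\xi\ge K\eta$, the last formula of Proposition~\ref{p:trace} gives
$\Delta_\omega^2\ge4\Delta_\xi^2-\frac43K^2\eta^2\ge\Delta_\xi^2$. Then \eqref{count} yields
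$N\le CK^2\Delta_t\Delta_\omega$.

If $\Delta_\xi<K\eta$, then \eqref{count} gives $\eta\Delta_t\ge cK^{-3}N$. At least three quarters
of the mean energy lies in an interval of length $4\Delta_t$. By Lemma~\ref{l:virial} and the
Cauchy-Schwarz inequality,
\[
\Delta_\omega^2\ge\frac1{2E}\int_\R\left(\E|q|^2\right)^2\dd t\ge\frac E{16\Delta_t}
\ge\frac{N\eta}{4\Delta_t}.
\]
Hence $\Delta_t^2\Delta_\omega^2\ge\frac14N\eta\Delta_t\ge cK^{-3}N^2$. This proves the lower bound
in both cases.

For the upper bound, take $\lambda_k=k-\frac12(N+1)+\ii$ and $|c_k|=1$, so that $E=4N$ and
$\bar t=\bar\omega=0$. Integrating by parts and using \eqref{lattice},
\[
\int_\R t^2|q|^2\dd t=2\int_{-\infty}^0\ln\tau\dd t+2\int_0^\infty(\ln\tau-Et)\dd t\le CN .
\]
Thus $\Delta_t\le C$. Iterating \eqref{darboux} gives $|q|\le2N$, and hence
$\int|q|^4\dd t\le4N^2E$. Proposition~\ref{p:trace} now gives $\Delta_\omega^2\le5N^2$. \qed

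\appendix

\section{Proof of Lemma~\ref{l:darboux}}
\label{a:darboux}
Put $\mathbf M:=\mathbf V\boldsymbol\Gamma^{-1}\mathbf V^*$. This Hermitian matrix depends on $(t,x)$
and on the norming constants only through the $\gamma_k$. We have $q=2M_{12}$ and
$\mathbf D=\mathbb I-\ii\mathbf M\zeta^{-1}+O(\zeta^{-2})$ as $\zeta\to\infty$. The coefficient of
$\zeta^{-1}$ in the $(1,1)$-entry of \eqref{zs} gives $\partial_tM_{11}=qM_{21}=\frac12|q|^2$, so
$m=2M_{11}$. Since $\partial_t\Gamma_{jk}=2\bar\gamma_j\gamma_k$, we also have
$\partial_t\ln\det\boldsymbol\Gamma=2M_{11}$. Hence $m=\partial_t\ln\tau$.

Let $\mathbf X(\zeta):=(\zeta-\boldsymbol\Lambda^*)^{-1}\mathbf V^*$. Multiplying out
\eqref{dressing} and using
$\boldsymbol\Gamma\boldsymbol\Lambda-\boldsymbol\Lambda^*\boldsymbol\Gamma=\ii\mathbf V^*\mathbf V$,
we find
\begin{equation}
\mathbf D(\zeta)^*\mathbf D(\zeta)
=\mathbb I-2\Im(\zeta)\,\mathbf X(\zeta)^*\boldsymbol\Gamma^{-1}\mathbf X(\zeta).
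\label{kernel}
\end{equation}
The matrix $\boldsymbol\Gamma$ is obtained from $\boldsymbol\Gamma^{(k)}$ by bordering it with the
column $\mathbf b:=\ii\mathbf X^{(k)}(\lambda_k)\mathbf v_k$, the row $\mathbf b^*$, and the diagonal
entry $|\mathbf v_k|^2/(2\eta_k)$. Applying \eqref{kernel} to $\mathbf D^{(k)}(\lambda_k)$, we see
that the Schur complement is
\[
\frac{|\mathbf v_k|^2}{2\eta_k}-\mathbf b^*(\boldsymbol\Gamma^{(k)})^{-1}\mathbf b
=\frac{|\boldsymbol\psi|^2}{2\eta_k}.
\]
It is positive because $\boldsymbol\Gamma$ is a Gram matrix of linearly independent vectors. This
shows that $\boldsymbol\psi\ne0$ and proves the formula for $\tau$ in \eqref{darboux}. Finally,
$\boldsymbol\psi=\mathbf v_k-\mathbf V^{(k)}(\boldsymbol\Gamma^{(k)})^{-1}\mathbf b$. The block
inversion formula therefore gives $\mathbf M=\mathbf M^{(k)}+2\eta_k\mathbf P$, which contains the
formulae for $q$ and $m$. \qed

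\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart,
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence},
Oxford University Press, 2013.

\bibitem{ET} G. El and A. Tovbis,
Spectral theory of soliton and breather gases for the focusing nonlinear Schr\"odinger equation,
\emph{Phys. Rev. E} \textbf{101} (2020), 052207.

\bibitem{FT} L. D. Faddeev and L. A. Takhtajan,
\emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{HYK} S. Hari, M. I. Yousefi, and F. R. Kschischang,
Multieigenvalue communication, \emph{J. Lightwave Technol.} \textbf{34} (2016), 3110--3117.

\bibitem{HN} A. Hasegawa and T. Nyu,
Eigenvalue communication, \emph{J. Lightwave Technol.} \textbf{11} (1993), 395--399.

\bibitem{JP} P. Jaming and A. M. Powell,
Uncertainty principles for orthonormal sequences,
\emph{J. Funct. Anal.} \textbf{243} (2007), 611--630.

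\bibitem{KVZ} R. Killip, M. Vi\c{s}an, and X. Zhang,
Low regularity conservation laws for integrable PDE,
\emph{Geom. Funct. Anal.} \textbf{28} (2018), 1062--1090.

\bibitem{KoT} H. Koch and D. Tataru,
Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension,
\emph{Duke Math. J.} \textbf{167} (2018), 3207--3313.

\bibitem{KT} A. Kuijlaars and A. Tovbis,
On minimal energy solutions to certain classes of integral equations related to soliton gases for
integrable systems, \emph{Nonlinearity} \textbf{34} (2021), 7227--7254.

\bibitem{LP} H. J. Landau and H. O. Pollak,
Prolate spheroidal wave functions, Fourier analysis and uncertainty, III,
\emph{Bell System Tech. J.} \textbf{41} (1962), 1295--1336.

\bibitem{LL} P. D. Lax and C. D. Levermore,
The small dispersion limit of the Korteweg-de Vries equation, I,
\emph{Comm. Pure Appl. Math.} \textbf{36} (1983), 253--290.

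\bibitem{PR} M. Passare and H. Rullg{\aa}rd,
Amoebas, Monge-Amp\`ere measures, and triangulations of the Newton polytope,
\emph{Duke Math. J.} \textbf{121} (2004), 481--507.

\bibitem{SY} J. Satsuma and N. Yajima,
Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media,
\emph{Progr. Theoret. Phys. Suppl.} \textbf{55} (1974), 284--306.

\bibitem{SABB17} A. Span, V. Aref, H. B\"ulow, and S. ten Brink,
On time-bandwidth product of multi-soliton pulses, arXiv:1705.09468.

\bibitem{SABB19} A. Span, V. Aref, H. B\"ulow, and S. ten Brink,
Time-bandwidth product perspective for multi-soliton phase modulation, arXiv:1812.04443.

\bibitem{YK} M. I. Yousefi and F. R. Kschischang,
Information transmission using the nonlinear Fourier transform, Part III: Spectrum modulation,
\emph{IEEE Trans. Inform. Theory} \textbf{60} (2014), 4346--4369.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat,
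Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in
nonlinear media, \emph{Soviet Phys. JETP} \textbf{34} (1972), 62--69.

\end{thebibliography}

\end{document}
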